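\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

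\begin{document}

\title{Rigidity of the Burgers--KdV hierarchy and a characterization of the Dubrovin--Zhang hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider integrable deformations of the principal hierarchy associated with a solution of the open WDVV equations over a semisimple Frobenius manifold. We prove that such a deformation is determined to all orders, up to a Miura transformation, by its first order term, provided that this term is viscous and that the superpotential has a critical point for each canonical coordinate. No Hamiltonian structure, tau-structure or Virasoro symmetry is assumed. As an application, we show that the Dubrovin--Zhang hierarchy of a semisimple Frobenius manifold is the only deformation of the principal hierarchy that extends to the open sector with the Burgers viscosity.
\end{abstract}

\section{Introduction}

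The Burgers--KdV hierarchy of Buryak~\cite{Bu} governs the closed and open intersection numbers \cite{K, PST, W}. It is a hierarchy for a closed field~$v$ and an open field~$r$, and it contains the equations
\beq\label{bkdv}
\frac{\p v}{\p t_1}=vv_x+\frac{\e^2}{12}v_{xxx},\qquad\quad
\frac{\p v}{\p s_0}=0,\quad \frac{\p r}{\p s_0}=\p_x\Big(v+\frac{r^2}2+\frac\e2r_x\Big).
\eeq
Yang and Zhou~\cite{YZ} derived its loop equation from the Virasoro constraints, and proposed to develop the Dubrovin--Zhang approach~\cite{DZ} for the open analogue of any semisimple Frobenius manifold. That approach singles out a hierarchy by a bihamiltonian structure, a tau-structure, quasi-triviality and linear Virasoro symmetries. We show that in the presence of the open sector none of these axioms is needed. The viscous term $\frac\e2r_x$ and the commutativity of the flows determine both sectors in all genera.

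Let $M\subset\CC^N$ be a simply connected domain with a semisimple Frobenius structure. We denote by $v^\alpha$ the flat coordinates, by $\eta$ the metric, by $c^\gamma_{\alpha\beta}$ the structure constants, by $e=\p/\p v^1$ the unit, and by $u_1,\dots,u_N$ the canonical coordinates. Let $M^o\subset M\times\CC$ be an open set with simply connected components and with coordinates $y=(v,r)$. For a holomorphic function $F^o$ on~$M^o$, put $\lambda=\p_rF^o$ and
\beq\label{product}
\p_\alpha\circ\p_\beta=c_{\alpha\beta}^\gamma\p_\gamma+(\p_\alpha\p_\beta F^o)\,\p_r,\qquad Y\circ\p_r=d\lambda(Y)\,\p_r .
\eeq
We assume that $F^o$ satisfies the open WDVV equations \cite{BB, HS}, that is, the commutative product~\eqref{product} is associative with unit~$e$. Then $M^o$ is a flat F-manifold, and $du_1,\dots,du_N,d\lambda$ are the characters of its tangent algebras. At a zero of $\p_r\lambda$ the character $d\lambda$ coincides with one of the~$du_i$. We call $F^o$ {\it fully ramified} if for every~$i$ there is a point of $M^o$ at which
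\beq\label{ramified}
\p_r\lambda=0,\qquad \p_r^2\lambda\neq0,\qquad d\lambda=du_i.
\eeq

Let $\fa$ be the linear span of the vector fields $f_{\alpha,k}$, $\alpha\in\{1,\dots,N,r\}$, $k\ge0$, where
\[
f_{\alpha,0}=\p_\alpha,\qquad \nabla_Yf_{\alpha,k+1}=Y\circ f_{\alpha,k}.
\]
We choose them so that $f_{r,k}=\frac{\lambda^k}{k!}\p_r$ and so that the others project to the analogous vector fields on~$M$. The {\it principal hierarchy} \cite{LPR} consists of the commuting flows
\[
X_f:\quad \frac{\p y}{\p t_f}=f\circ y_x,\qquad f\in\fa.
\]

Let $\A$ be the algebra of differential polynomials in $y_k=\p^k y$, $\p=\p_x$, with coefficients holomorphic on~$M^o$ and with $\deg y_k=k$. Let $\fg=\bigoplus\fg_k$ be the Lie algebra of evolutionary vector fields, graded by the degree of their components. A {\it deformation} is a family of pairwise commuting flows
\[
\X_f=X_f+\sum_{k\geq1}\e^kX_f^{(k)},\qquad X_f^{(k)}\in\fg_{k+1},
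\]
depending linearly on $f\in\fa$. The {\it Miura transformations} are the maps $\exp\big(\sum_{k\ge1}\e^k\ad P_k\big)$ with $P_k\in\fg_k$. A deformation is {\it triangular} if its $v$-components form a deformation of the principal hierarchy of~$M$. In this case we call it an {\it extension} of the latter.

Where $\p_r\lambda\neq0$, the functions $\lambda,u_1,\dots,u_N$ are local coordinates. In these coordinates let $\nu_f$ be the coefficient of $\lambda_{xx}$ in $X_f^{(1)}(\lambda)$. A deformation is {\it viscous} if every component of~$M^o$ contains a point at which $\p_r\lambda\ne0$ and some $\nu_f\neq0$.

\begin{thm}\label{main1}
Let $F^o$ be fully ramified, and let $\X,\widetilde\X$ be viscous deformations with $X_f^{(1)}=\widetilde X_f^{(1)}$ for all $f\in\fa$. Suppose that $M^o$ is connected, or that both deformations are triangular. Then $\X$ and $\widetilde\X$ are related by a Miura transformation. In the second case this transformation is triangular as well.
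\end{thm}

The Burgers--KdV hierarchy corresponds to $F^o=vr+r^3/6$ on $M^o=\CC^2$. More generally, let $M$ be a simply connected semisimple domain in the Frobenius manifold of type $A_{n-1}$, let $M^o=M\times\CC$, and let $\lambda$ be the polynomial superpotential. A deformation is given by the Gelfand--Dickey hierarchy with Lax operator~$L$, together with the equations $\e\Psi_{t_k}=(L^{k/n})_+\Psi$, $k\ge1$, written for $r=\e\p_x\log\Psi$ \cite{BB2, BCT}. Its flow with $k=n$ has $\nu_f=\frac12\p_r^2\lambda$. Hence Theorem~\ref{main1} gives the following corollary.

\begin{cor}\label{cor1}
Every deformation that agrees with the Burgers--KdV hierarchy modulo~$\e^2$ is Miura equivalent to it. The same holds for the above extension of each Gelfand--Dickey hierarchy.
\end{cor}

In particular, the dispersion coefficient $1/12$ in~\eqref{bkdv} is forced by the viscosity $1/2$. Even the autonomy of the closed field is a conclusion of the corollary.

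Suppose now that $M$ has the Euler vector field $E=\sum u_i\p_{u_i}$, with $\mathcal L_E\eta=(2-d)\eta$, and that the $u_i$ are pairwise distinct. Put $\eta_i=\eta(\p_{u_i},\p_{u_i})$. We say that a fully ramified~$F^o$ is {\it of Landau--Ginzburg type} if
\beq\label{LG}
E(\lambda)+\Big(\frac{1-d}2r+{\rm const}\Big)\p_r\lambda=\lambda,
\qquad \p_r^2\lambda=\frac1{\eta_i}\ \text{ along the $i$th critical locus.}
\eeq
Such an $F^o$ exists locally over every~$M$ (see Section~\ref{sec5}). We fix $v^0\in M$ and assume that the $N$ points~\eqref{ramified} can be taken over~$v^0$. By the {\it Burgers term} we mean the first order term
\beq\label{burgers}
X_f^{(1)}(v)=0,\qquad X_f^{(1)}(r)=\frac12\p^2\big(d\lambda(f)\big).
\eeq
It is viscous, and for $f=\p_r$ it is the term appearing in~\eqref{bkdv}.

\begin{thm}\label{main2}
Let $F^o$ be of Landau--Ginzburg type.
\begin{enumerate}[\rm (i)]
\item On a neighborhood of the $N$ critical points, the Dubrovin--Zhang hierarchy of~$M$ has an extension whose first order term is the Burgers term.
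\item If a deformation of the principal hierarchy of~$M$ has such an extension, then it is Miura equivalent to the Dubrovin--Zhang hierarchy. Near the critical points the extension is Miura equivalent to the one in~{\rm(i)}.
\end{enumerate}
\end{thm}

Thus the Hamiltonian structures, the tau-function and the Virasoro symmetries of the closed hierarchy all follow from the existence of a viscous open sector.

The proof of Theorem~\ref{main1} has three steps. The first difference between two deformations is generated by a vector field with poles along $\lambda_x=0$ and $u_{i,x}=0$. Viscosity excludes the pole along $\lambda_x=0$. Finally, at the $i$th critical point a pole along $u_{i,x}=0$ cannot occur without a pole along $\lambda_x=0$.

\begin{emp}
The last step is visible in the genus two open free energy computed in~\cite{YZ}:
\[
F_2^o=-\frac{r^2r_x^3\,v_{xx}}{24\,v_x(v_x+rr_x)^3}+(\text{terms regular along }v_x=0).
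\]
The residue along $v_x=0$ equals $-v_{xx}/(24r)$. The function $F^o_2$ is nevertheless regular at $r=0$, because it also has a pole along $\lambda_x=v_x+rr_x=0$.
\end{emp}

Let us recall the related work. Bihamiltonian deformations are classified by central invariants \cite{CPS, DLZ}, and the Dubrovin--Zhang hierarchy is distinguished among them by its Virasoro symmetries~\cite{LWZ}. Its polynomiality was proved in~\cite{BPS}. Without a Hamiltonian structure, classification conjectures based on low order computations were made in \cite{ALM1, ALM2} for scalar conservation laws and in \cite{ABLR, AL} for flat F-manifolds. A generalized Hamiltonian approach is proposed in~\cite{LW}, and a uniqueness theorem for scalar tau-symmetric deformations is proved in~\cite{H}. Open Virasoro constraints were introduced for general~$F^o$ in~\cite{BB}, and open potentials in all genera were constructed in \cite{ABB, BL}. We know of no earlier uniqueness theorem for open hierarchies that uses commutativity alone.

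\medskip

\noindent{\bf Organization of the paper.} In Section~\ref{sec2}, we study infinitesimal deformations. In Section~\ref{sec3}, we restrict viscous deformations to simple waves. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{Quasi-triviality}\label{sec2}

In this section, we give an explicit primitive for infinitesimal deformations. For bihamiltonian and for scalar deformations, quasi-triviality was proved in \cite{DLZ} and~\cite{LZ}.

We use the bracket $[P,Q]^\alpha=P(Q^\alpha)-Q(P^\alpha)$ and write $\lambda_k=\p^k\lambda$, $u_{i,k}=\p^ku_i$. Put
\[
\Delta:=\det(y_1\circ)=\lambda_1u_{1,1}\cdots u_{N,1}.
\]
Each factor is monic in~$v^1_1$. By Euclidean division, if an element of $\A[\Delta^{-1}]$ has no pole along one of the factors over some open set, then the same holds over the whole connected component.

For $f\in\fa$ let $f^{(j)}=\nabla_e^jf$. In flat coordinates we have $\p f^{(j)}=y_1\circ f^{(j+1)}$. Since $f_{\alpha,k}^{(j)}=f_{\alpha,k-j}$, the vectors $f^{(0)},\dots,f^{(n)}$ can be prescribed arbitrarily at any point. Define
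\[
W^{(0)}=xe,\qquad W^{(j+1)}=y_1^{-1}\circ\p W^{(j)},\qquad \p x=1.
\]
For $j\geq1$ the components of $W^{(j)}$ lie in $\A[\Delta^{-1}]$ and have degree~$-1$. An identity that is linear in the $f^{(j)}$ and holds for all $f\in\fa$ remains valid after the substitution $f^{(j)}=W^{(j)}$. We denote this substitution by $f=W$.

\begin{lem}\label{homotopy}
Let $k\geq2$.
\begin{enumerate}[\rm (a)]
\item If $Q\in\fg[\Delta^{-1}]$ has degree~$k$ and $[X_f,Q]=0$ for all~$f$, then $Q=0$.
\item Let $c:\fa\to\fg_{k+1}$ be a linear map with $[X_f,c_g]=[X_g,c_f]$. Then $c_f=\sum_{j=0}^{k+1}C_j(f^{(j)})$, where the $C_j$ are matrices over~$\A$. Moreover,
\beq\label{defP}
c_f=[X_f,P],\qquad P:=\frac1{k-1}\sum_{j=1}^{k+1}C_j(W^{(j)})\in\fg[\Delta^{-1}].
\eeq
\end{enumerate}
The same holds for any flat F-manifold in place of~$M^o$.
\end{lem}
\begin{prf}
The substitution $f=W$ turns $\p^m(f\circ y_1)$ into $xy_{m+1}+my_m$, and it turns $Q(f\circ y_1)$ into $Q+x\p Q$. Hence for $Q$ of any degree~$m$,
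\beq\label{euler}
[X_f,Q]\big|_{f=W}=(m-1)Q.
\eeq
This proves~(a).

Suppose that $f^{(0)},\dots,f^{(k+1)}$ vanish at a point~$y$. Let $z$ be a jet over~$y$ with $\Delta(z)\neq0$. Choose $g\in\fa$ with $g^{(j)}(y)=W^{(j)}(z)|_{x=0}$ for $j\leq k+1$. Elements of $\fg_{k+1}$ involve only $y_0,\dots,y_{k+1}$, so~\eqref{euler} gives
\[
k\,c_f(z)=[X_g,c_f](z)=[X_f,c_g](z)=0.
\]
Thus $c_f$ at~$y$ depends only on $f^{(0)}(y),\dots,f^{(k+1)}(y)$. The $f_{\alpha,l}$ with $l\leq k+1$ give a holomorphic frame for these data, so $c_f$ has the stated form. Since $X_e=\p$ is central, (a) gives $C_0(e)=c_e=0$. Therefore $c_W=(k-1)P$.

Next we claim that
\beq\label{XW}
X_f(W^{(j)})=f\circ y_1\circ W^{(j+1)}-f^{(j)}.
\eeq
Put $D_j=X_f(W^{(j)})-f\circ y_1\circ W^{(j+1)}$. The product has a vector potential, so we have the matrix identity $X_f(y_1\circ)=\p\big((f\circ y_1)\circ\big)$. Applying $X_f$ to $\p W^{(j)}=y_1\circ W^{(j+1)}$, we obtain $\p D_j=y_1\circ D_{j+1}$. As $D_0=-f$, the claim follows.

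For $g\in\fa$ we have $X_f(g^{(j)})=f\circ y_1\circ g^{(j+1)}$. Comparing this with~\eqref{XW}, we find $[X_f,c_g]|_{g=W}=[X_f,c_W]+c_f$. On the other hand, $[X_g,c_f]|_{g=W}=kc_f$ by~\eqref{euler}. The lemma is proved.
\end{prf}

Now we work where $\p_r\lambda\neq0$, in the coordinates $u_0:=\lambda,u_1,\dots,u_N$. Write $\p_i=\p/\p u_i$ and $f^i=du_i(f)$. Then $X_f(u_i)=f^iu_{i,1}$, and $f^1,\dots,f^N$ do not depend on~$\lambda$. The equation $\nabla_Yf=Y\circ f^{(1)}$ reads
\beq\label{tsarev}
\p_jf^i=-\sum_h\Gamma^i_{jh}f^h+\delta_{ij}\,(f^{(1)})^i.
\eeq
So the $f^{(m)}$ and the {\it pure derivatives} $\p_i^mf^i$ are related by an invertible triangular linear transformation. In particular, the pure derivatives can be prescribed arbitrarily at a point.

\begin{lem}\label{separate}
In Lemma~\ref{homotopy}{\rm(b)} write $c_f=\sum_{i,m}C_{i,m}\,\p_i^mf^i$ with $C_{i,m}\in\fg$. Then $P=\sum_{i,m}C_{i,m}w_{i,m}$, where $w_{i,m}\in\A[u_{i,1}^{-1}]$.
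\end{lem}
\begin{prf}
By~\eqref{tsarev}, the difference $\p(\p_i^mf^i)-u_{i,1}\p_i^{m+1}f^i$ is an $\A$-linear combination of $f^0,\dots,f^N$ and of $\p_i^lf^i$, $l\leq m$. The substitution $f=W$ turns each $f^h$ into~$x$. By induction on~$m$, it turns $\p_i^mf^i$ into an element of $\A[x][u_{i,1}^{-1}]$. It remains to put $x=0$.
\end{prf}

\begin{lem}\label{leading}
Let $P\in\fg[\Delta^{-1}]$ be such that $[X_f,P]\in\fg$ for all~$f$. Suppose that $P$ has a pole of order at most $n\geq1$ along $u_{i,1}=0$, and put $\varphi^l=(u_{i,1}^nP^l)|_{u_{i,1}=0}$. Then $\varphi^l=0$ for $l\neq i$, and
\beq\label{phieq}
\big(X_f-f^i\p-n\,\p(f^i)\big)\varphi^i\equiv0\pmod{u_{i,1}}.
\eeq
\end{lem}
\begin{prf}
We have
\begin{align*}
&[X_f,P]^l=(X_f-f^l\p)P^l-u_{l,1}\sum_h(\p_hf^l)P^h,\\
&(X_f-f^l\p)u_{i,1}=(f^i-f^l)u_{i,2}+\p(f^i)\,u_{i,1}.
\end{align*}
The coefficient of $u_{i,1}^{-n-1}$ in the $l$th component is $-n(f^i-f^l)u_{i,2}\varphi^l$. The coefficient of $u_{i,1}^{-n}$ in the $i$th component gives~\eqref{phieq}.
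\end{prf}

\section{Simple waves}\label{sec3}

In this section, we show that a viscous deformation is rigid on the solutions with constant closed fields. We use the symbolic method (cf.~\cite{SW}).

Fix a point $y$ with $\p_r\lambda\neq0$ at which some $\nu_f\ne0$. All coefficients are now taken in the ring~$\OO$ of holomorphic germs at~$y$. Let $J\subset\A$ be the ideal generated by the $u_{j,k}$ with $j,k\geq1$. Let $\fg_J$ be the Lie algebra of vector fields whose components $1,\dots,N$ lie in~$J$. Then $J\fg$ is an ideal of~$\fg_J$. The quotient $\fg_J/J\fg$ consists of the scalar evolutionary vector fields in~$\lambda$, with $u_1,\dots,u_N$ as parameters.

\begin{prp}\label{waves}
Suppose that $\widetilde\X_f=\X_f+\e^kc_f+O(\e^{k+1})$ for all~$f$, where $k\geq2$. Then there is a germ $Q\in\fg_k$ such that $c_f-[X_f,Q]\in J\fg$ for all~$f$.
\end{prp}

The {\it length} of a monomial is the number of its factors $u_{i,k}$ with $k\geq1$. To $\lambda_{k_1}\cdots\lambda_{k_m}$ we assign the symmetrization of $\kappa_1^{k_1}\cdots\kappa_m^{k_m}$. This identifies the polynomials of length~$m$ in $\lambda_1,\lambda_2,\dots$ with $e_mR_m$, where $R_m=\OO[e_1,\dots,e_m]$ and the $e_j$ are the elementary symmetric functions of the~$\kappa_a$. Put $\deg\kappa_a=1$ and $\deg\e=-1$. Then the terms of a deformation have degree~$1$. An element of $e_mR_m[\e^{-1}][[\e]]$ of degree~$0$ is $O(\e^m)$ and generates a Miura transformation.

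We will use the following fact, which is checked order by order in~$\e$.
\begin{itemize}
\item[$(*)$] Let $A,B,a,b\in R_m[[\e]]$ satisfy $Ab=Ba$. If $A|_{\e=0}$ is a prime element that does not divide $B|_{\e=0}$, then $A$ divides~$a$.
\end{itemize}
Throughout this section we write $f'=\p_\lambda f^0$ and $f''=\p_\lambda^2f^0$.

\begin{lem}\label{triang}
A local Miura transformation takes every $\X_f$ into $\fg_J[[\e]]$. It can be chosen so that its term of order~$\e$ depends only on the~$X_f^{(1)}$.
\end{lem}
\begin{prf}
The length one parts of the $\e\X_f$ are matrix series in $\theta=\e\p$ with leading terms $\theta\,{\rm diag}(f^i)$, and these matrices commute. For some~$f$ the numbers $f^i(y)$ are distinct. So all of them are diagonalized by a matrix $G(\theta)=1+O(\theta)$, with $G-1$ off-diagonal. After the corresponding Miura transformation, the length one part of $\X_f(u_i)$ is $\omega_f^i(\p)u_i$, where
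\[
\omega^i_f(\kappa)=f^i\kappa+\e\nu_f^i\kappa^2+\cdots,\qquad \nu_f^0=\nu_f.
\]
The coefficient of $\e\lambda_1\lambda_2$ in $[\X_f,\X_g](\lambda)$ equals $2(\nu_gf'-\nu_fg')$. Hence
\beq\label{nu}
\nu_f=\nu f',\qquad \nu(y)\neq0,
\eeq
for a function $\nu$ independent of~$f$.

Let $m\geq2$, and suppose that the terms of length less than~$m$ in all $\X_f(u_i)$, $i\geq1$, lie in~$J$. Fix $i\geq1$, and let $s_f$ be the symbol of the length~$m$ part of $\X_f(u_i)$ modulo~$J$. The length~$m$ part of $[\X_f,\X_g](u_i)=0$ modulo~$J$ reads
\beq\label{koszul}
\Omega_fs_g=\Omega_gs_f,\qquad \Omega_f:=\sum_{a=1}^m\omega^0_f(\kappa_a)-\omega_f^i(e_1).
\eeq
Here $\Omega_f=(f^0-f^i)e_1+\e\big(\nu f'(e_1^2-2e_2)-\nu_f^ie_1^2\big)+O(\e^2)$. Choose $f,g$ with $f^0\neq f^i$, $g^0=g^i$ and $g'\neq0$ at~$y$. Then $(f^0-f^i)\Omega_g-(g^0-g^i)\Omega_f=\e B$, where $B|_{\e=0}$ is not divisible by~$e_1$. By~$(*)$, we have $s_f=\Omega_fh$ for some~$h$. By~\eqref{koszul}, the same equality then holds for all elements of~$\fa$. The element $h$ has degree~$0$. It is divisible by~$e_m$, because $s_f$ is and $\Omega_f$ is nonzero modulo~$e_m$. The Miura transformation generated by the vector field with $i$th component~$h$ removes all the~$s_f$. The composition of these transformations over all~$i$ and~$m$ converges, since $h=O(\e^m)$.
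\end{prf}

Denote by $\Y_f$ the image of $\X_f$ in $(\fg_J/J\fg)[[\e]]$. These are commuting scalar flows
\[
\Y_f(\lambda)=f^0\lambda_1+\e\big(\nu f'\lambda_2+\beta_f\lambda_1^2\big)+O(\e^2).
\]
The next lemma also yields, in the analytic setting, the uniqueness conjectured for viscous conservation laws in \cite[Conjecture~3.3]{ALM2}.

\begin{lem}\label{scalar}
Two such families $\Y,\widetilde\Y$ that agree modulo~$\e^2$ are related by a scalar Miura transformation that is the identity modulo~$\e^2$.
\end{lem}
\begin{prf}
{\it Step 1: the terms $\lambda_n$ and $\lambda_1\lambda_n$.} Let $L_f$ be $\e$ times the Fr\'echet derivative of~$\Y_f$, written as a series in $\theta=\e\p$. At fixed~$\theta$ its Weyl symbol has the form
\[
L_f=\sigma_f(\lambda,\theta)+\e\,a_f(\lambda,\theta)\lambda_1+O(\e^2),\qquad
\sigma_f=f^0\theta+\nu f'\theta^2+\rho_f\theta^3+\cdots.
\]
To give $\sigma_f$ and $a_f$ is the same as to give the coefficients of all monomials $\lambda_n$ and $\lambda_1\lambda_n$ in~$\Y_f$. The coefficients of $\theta^0$ and~$\theta^1$ in~$a_f$ depend only on $\Y_f$ modulo~$\e^2$.

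Linearizing $[\Y_f,\Y_g]=0$, we get $\e\Y_f(L_g)-\e\Y_g(L_f)=[L_f,L_g]$. For Weyl symbols this implies
\beq\label{weyl}
\Y_f(L_g)-\Y_g(L_f)=\p_\theta L_f\,\p L_g-\p_\theta L_g\,\p L_f+O(\e^2).
\eeq
Put $b_f=\p_\theta\sigma_f-f^0=2\nu f'\theta+3\rho_f\theta^2+\cdots$. At order~$\e^0$, equation~\eqref{weyl} gives $b_f\p_\lambda\sigma_g=b_g\p_\lambda\sigma_f$. Hence
\beq\label{defH}
\p_\lambda\sigma_f=Hb_f,\qquad H\in\OO[[\theta]],\qquad H|_{\theta=0}=\frac1{2\nu},
\eeq
with $H$ independent of~$f$. Put $\D=\p_\lambda-H\p_\theta$. Differentiating~\eqref{defH} in~$\theta$, we obtain
\beq\label{Db}
\D b_f=(\p_\theta H)\,b_f-f'.
\eeq
The coefficient of~$\theta$ in~\eqref{Db} shows that
\beq\label{rho}
\rho_f=\tfrac23\nu^2f''+\rho f'
\eeq
for a function~$\rho$ independent of~$f$.

At order~$\e$, the coefficients of $\lambda_2$ and~$\lambda_1^2$ in~\eqref{weyl} say that the two expressions
\[
\nu f'Hb_g-b_fa_g,\qquad\quad \beta_fHb_g+a_gf'-b_f\D a_g
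\]
are symmetric in $f$ and~$g$. The symmetry of the first one gives
\[
a_f=\gamma b_f-\nu Hf',\qquad \gamma\in\theta^{-1}\OO[[\theta]],
\]
with $\gamma$ independent of~$f$. Substitute this into the second expression and use~\eqref{Db}. The terms containing~$\gamma$ are symmetric, and we find that
\[
b_g\big(H(\beta_f-\nu f'')-\D(\nu H)f'\big)
\]
is symmetric. Its coefficient of~$\theta$ gives $\beta_f-\nu f''=\beta f'$ for a function~$\beta$ independent of~$f$. Therefore
\[
\big(\beta H-\D(\nu H)\big)(b_gf'-b_fg')=0.
\]
By~\eqref{rho}, the second factor is nonzero for suitable $f,g$. Hence
\[
\nu H\,\p_\theta H=\p_\lambda(\nu H)-\beta H.
\]
This equation determines $H$ recursively from $\nu$ and~$\beta$. Then~\eqref{defH} determines~$\sigma_f$ recursively.

We conclude that $\widetilde\sigma_f=\sigma_f$ and $\widetilde a_f-a_f=(\widetilde\gamma-\gamma)b_f$, where $\widetilde\gamma-\gamma\in\theta\,\OO[[\theta]]$. For $G\in\theta^2\OO[[\theta]]$ write $e^G=1+\sum_{n\geq2}g_n\theta^n$. The transformation $\lambda\mapsto\lambda+\sum\e^ng_n\lambda_n$ adds to $\widetilde L_f$ the term
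\[
\e\big(\p_\theta G\,\p\sigma_f-\p_\theta\sigma_f\,\p G+X_f(G)\big)+O(\e^2)=-\e\lambda_1b_f\D G+O(\e^2).
\]
The map $\D:\theta^2\OO[[\theta]]\to\theta\,\OO[[\theta]]$ is onto, because $H$ is invertible. So we may assume that $\widetilde a_f=a_f$.

{\it Step 2: the remaining terms.} Let $m\geq2$, and suppose that $\Y$ and~$\widetilde\Y$ agree in lengths less than~$m$. The symbols~$s_f$ of their differences in length~$m$ satisfy~\eqref{koszul} with $i=0$, where now
\[
\Omega_f=-2\e\nu f'e_2-3\e^2\rho_f(e_1e_2-e_3)+O(\e^3).
\]
Choose $f$ with $f'(y)\neq0$.

If $m=2$, then $\Omega_f$ is $\e e_2$ times a unit, and $s_f$ is divisible by~$e_2^2$ by Step~1. So $h=s_f/\Omega_f$ is divisible by~$e_2$.

If $m\geq3$, choose $g$ with $g'(y)=0$ and $g''(y)\neq0$. By~\eqref{rho}, we have $f'\Omega_g-g'\Omega_f=\e^2B$, where $B|_{\e=0}$ is a unit times $e_1e_2-e_3$. By~$(*)$, the element $\Omega_f/\e$ divides~$s_f$. The quotient $h=s_f/\Omega_f$ is divisible by~$e_m$, since $e_2$ is nonzero modulo~$e_m$.

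In both cases $h$ generates a Miura transformation of order~$\e^m$ that removes the differences in length~$m$ for all elements of~$\fa$. The lemma follows by induction on~$m$.
\end{prf}

\begin{prfn}{Proposition~\ref{waves}}
We first show that
\beq\label{central}
Q\in\fg_j,\quad j\geq2,\quad [X_f,Q]\in J\fg\ \text{ for all }f\quad\Longrightarrow\quad Q\in J\fg.
\eeq
The flows with $f\in{\rm span}\{\lambda^n\p_r\}$ fix $u_1,\dots,u_N$, and the $\lambda$-jets of their speeds~$f^0$ are arbitrary. For $i\geq1$ these flows annihilate $Q^i$ modulo~$J$. So $Q^i$ modulo~$J$ is independent of $\lambda,\lambda_1,\dots$, and it vanishes since it has positive degree. Then $Q^0\in J$ by Lemma~\ref{homotopy}(a) in dimension one.

Apply the transformation that Lemma~\ref{triang} gives for~$\X$ to both $\X$ and~$\widetilde\X$. This does not change~$c_f$. By Lemmas~\ref{triang} and~\ref{scalar}, there is a Miura transformation $\Phi=1+\e^j\ad Q+\cdots$ with $j\geq2$ such that $\Phi\widetilde\X_f\equiv\X_f$ modulo~$J\fg$.

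If $j<k$, then $[Q,X_f]\in J\fg$, so $Q\in J\fg$ by~\eqref{central}. We may then replace $\Phi$ by $\exp(-\e^j\ad Q)\Phi$, which increases~$j$. Thus we can assume $j=k$. The coefficient of~$\e^k$ now gives $c_f+[Q,X_f]\in J\fg$.
\end{prfn}

\section{Rigidity}\label{sec4}

\begin{prfn}{Theorem~\ref{main1}}
Suppose that $\widetilde\X_f=\X_f+\e^kc_f+O(\e^{k+1})$, where $k\geq2$. Then $c$ satisfies the hypothesis of Lemma~\ref{homotopy}(b), so $c_f=[X_f,P]$ with $P$ given by~\eqref{defP}. In the triangular case this formula shows that the $v$-components of~$P$ are pulled back from~$M$. It suffices to prove that $P\in\fg_k$. Indeed, $\exp(\e^k\ad P)\widetilde\X$ then agrees with~$\X$ modulo~$\e^{k+1}$, and we conclude by induction on~$k$.

{\it Step 1: there is no pole along $\lambda_1=0$.} It is enough to check this near one point of each component of~$M^o$. Take a point as in Section~\ref{sec3}, and take $Q$ from Proposition~\ref{waves}. By Lemma~\ref{homotopy}(a), formula~\eqref{defP} applied to $c_f-[X_f,Q]$ gives $P-Q$. In Lemma~\ref{separate} we now have $C_{i,m}\in J\fg$, and only the terms with $i=0$ can have a pole along $\lambda_1=0$.

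Suppose that this pole has order $n\geq1$. By Lemma~\ref{leading}, its leading coefficient has only one nonzero component $\varphi=\varphi^0$. This component is a polynomial, lies in~$J$, and satisfies~\eqref{phieq} with $i=0$. Grade $\A$ by the number of factors $u_{j,k}$ with $j,k\geq1$. Let $\varphi_d$ be the lowest nonzero homogeneous part of~$\varphi$. Then $d\geq1$.

At any given point, choose $f$ so that $f^0$ and sufficiently many of its $\lambda$-derivatives vanish there. The values $f^1,\dots,f^N$ remain arbitrary. At this point the part of degree~$d$ of~\eqref{phieq} is
\[
\sum_{j=1}^Nf^j\sum_{m\geq1}u_{j,m+1}\frac{\p\varphi_d}{\p u_{j,m}}=0.
\]
So each inner sum vanishes identically. Considering the highest derivative of~$u_j$ that occurs in~$\varphi_d$, we see that $\varphi_d$ contains no $u_{j,m}$ with $j,m\geq1$. This contradicts $d\geq1$.

{\it Step 2: there is no pole along $u_{i,1}=0$ for $i\geq1$.} We use the coordinates $u_1,\dots,u_N,r$, which are valid also at the critical points. Suppose that the maximal order of the pole on~$M^o$ is $n\geq1$. Let $\varphi^1,\dots,\varphi^N,\varphi^r$ be the leading coefficients. By Step~1, they are polynomials in the jets and in the $u_{j,1}^{-1}$, $j\ge1$, $j\neq i$, with coefficients holomorphic on~$M^o$. By Lemma~\ref{leading} and continuity,
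\beq\label{link}
\varphi^j=0\quad(j\neq i),\qquad\quad \frac{\p\lambda}{\p u_i}\,\varphi^i+\frac{\p\lambda}{\p r}\,\varphi^r=0.
\eeq

Let $f=G'(\lambda)\p_r$ with $G$ a polynomial. Then $X_f$ annihilates all~$u_j$, so $X_f(P^i)=[X_f,P]^i$ has no pole. Hence
\[
\sum_{l\geq0}\p^{l+1}\big(G(\lambda)\big)\frac{\p\varphi^i}{\p r_l}=0\qquad\text{on }u_{i,1}=0.
\]
Here $\p^{l+1}G(\lambda)=G^{(l+1)}(\lambda)\lambda_1^{l+1}+(\text{terms with lower derivatives of }G)$. As $G$ is arbitrary, $\varphi^i$ is independent of $r,r_1,r_2,\dots$.

Near the $i$th point~\eqref{ramified}, the locus $\p_r\lambda=0$ is a graph over an open subset of~$M$, and $\p\lambda/\p u_i=1$ on it. By~\eqref{link}, $\varphi^i$ vanishes on this graph. Being independent of~$r$, it vanishes near this point. It therefore vanishes everywhere: either $M^o$ is connected, or $\varphi^i$ is pulled back from~$M$. Now~\eqref{link} gives $\varphi^r=0$, which contradicts the choice of~$n$. The theorem is proved.
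\end{prfn}

\section{The Dubrovin--Zhang hierarchy}\label{sec5}

In this section, we construct the extension in Theorem~\ref{main2}(i) and deduce part~(ii). The construction follows Buryak's description of the open sector by a wave function~\cite{Bu}. It combines Givental's vertex operators~\cite{G2} with the infinitesimal method of~\cite{BPS}.

Call a function~$h$ on an open subset of~$M$ a {\it density} if $\nabla_Y\nabla h=Y\circ\nabla e(h)$. For two densities let $\Omega^0(h,h')$ be a primitive of the closed one-form $\eta(\nabla h\circ\nabla h',\cdot)$. Let $h_A$, $A=(\alpha,k)$, be the densities with $\nabla h_{\alpha,0}=\p_\alpha$ and $\nabla_Y\nabla h_{\alpha,k+1}=Y\circ\nabla h_{\alpha,k}$ that vanish at~$v^0$ to order $k+1$.

We use the following facts \cite{BPS, DZ, G1}. The Dubrovin--Zhang hierarchy consists of commuting flows $D_h=X_{\nabla h}+O(\e^2)$. It has two-point functions $\Omega(h,h')=\Omega^0(h,h')+O(\e^2)$ such that $D_{h''}\Omega(h,h')$ is totally symmetric. They are obtained from their dispersionless limits by a quasi-Miura transformation, so their $\e$-corrections are differential operators in the densities. These corrections are homogeneous differential polynomials for the~$h_A$ by~\cite{BPS}. The same then holds for all densities, because the jets of the $h_A$ span all jets of densities modulo constants. Finally, let $Z({\bf t};\e)$ be the total ancestor potential at~$v^0$, and normalize $\Omega^0(h_A,h_B)$ to vanish at~$v^0$. On the topological solution we have $D_{h_A}=\p_A:=\p/\p t^A$ and $\Omega(h_A,h_B)=\e^2\p_A\p_B\log Z$.

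We work near the $i$th critical point over~$v^0$. By~\eqref{LG}, the critical value is~$u_i$. The equation $\lambda(v,p)=\lambda$ has two solutions $p^\pm=p^\ev\pm p^\od$. Here $p^\ev$ is holomorphic in $(v,\lambda)$, and $p^\od$ is $(\lambda-u_i)^{1/2}$ times a nonvanishing holomorphic function.

For $f\in\fa$, let $\nabla h_f$ be the projection of~$f$ to~$M$, and put $D_f=D_{h_f}$. Write $X_f(r)=\p B_f(v,r)$, with $B_f$ linear in~$f$ and $B_e=r$. Then $dB_f(Y)=dr(Y\circ f)$, and in particular $\p_rB_f=d\lambda(f)$. Put $q_f^\pm=B_f(v,p^\pm)=q_f^\ev\pm q_f^\od$.

Let $R(z)=1+R_1z+\cdots$ be Givental's matrix~\cite{G1}. It is characterized by two properties. The vectors $S_j=R(z)\eta_j^{-1/2}\p_{u_j}e^{u_j/z}$ satisfy $z\nabla_YS_j=Y\circ S_j$. The entries of $R_k$ in the normalized canonical frame are homogeneous of degree~$-k$.

\begin{lem}\label{periods}
For fixed~$\lambda$, the functions $p^\ev,p^\od$ are densities, and $q_f^\ev,q_f^\od$ are choices of $\Omega^0(p^\ev,h_f)$ and $\Omega^0(p^\od,h_f)$. Moreover,
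\beq\label{Rperiod}
\nabla p^\od=-\sum_{k\geq0}R_k\,(-\p_\lambda)^{-k}\big(2\eta_i(\lambda-u_i)\big)^{-1/2}\,\p_{u_i},
\eeq
where half-integer powers of $\lambda-u_i$ are integrated termwise.
\end{lem}
\begin{prf}
Let $p=p^\pm$. We have $\p_\alpha p=-\p_\alpha\lambda/\p_r\lambda$ and $e(p)=-\p_\lambda p$. Since $d\lambda$ is a character, the Legendre transform $G=p\lambda-F^o(v,p)$ satisfies
\beq\label{legendre}
\p_\lambda G=p,\qquad \p_\alpha\p_\beta G=-c_{\alpha\beta}^\gamma\p_\gamma p.
\eeq
Hence $\nabla_Y\nabla p=-Y\circ\p_\lambda\nabla p$, so $p$ is a density. Similarly,
\[
\p_\alpha q_f^\pm=\Big(dr-\frac{d\lambda}{\p_r\lambda}\Big)(\p_\alpha\circ f)=dp(\p_\alpha\circ\nabla h_f).
\]
Expand $\nabla p^\od=-\sum_k\zeta_k(v)(-\p_\lambda)^{-k}(2(\lambda-u_i))^{-1/2}$. The equation for $\nabla p$ says that $S=\sum\zeta_kz^ke^{u_i/z}$ satisfies $z\nabla_YS=Y\circ S$. The two conditions~\eqref{LG} give the required homogeneity and $\zeta_0=\eta_i^{-1/2}\p_{u_i}$. So $S=S_i$.
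\end{prf}

This computation can be reversed (cf.~\cite{Al, AL2}). For any~$M$ with distinct~$u_i$, the series~\eqref{Rperiod} converges, being a local solution of the Fuchsian system for the periods~\cite{Du}. It is the gradient of a function~$p^\od$ that is odd in $(\lambda-u_i)^{1/2}$. Solve $r=p^\od(v,\lambda)$ for~$\lambda$ and put $F^o=r\lambda-\p_\lambda^{-1}p^\od$. By~\eqref{legendre}, $d\lambda$ is a character. This implies associativity, since $d\lambda$ and the projection to~$TM$ separate tangent vectors where $\p_r\lambda\neq0$. Doing this for each~$i$, and translating~$r$ to make the $N$ domains disjoint, we obtain an~$F^o$ of Landau--Ginzburg type.

Put $\mathcal E(z)=(e^z-1)/z$ and $D=D_{p^\od}$. With the primitives of Lemma~\ref{periods}, define
\[
\pi_f^\ev=\Omega(p^\ev,h_f),\qquad \varpi_f^\pm=\pm\,\mathcal E(\pm\e D)\,\Omega(p^\od,h_f).
\]
Both families satisfy $D_g\pi_f=D_f\pi_g$. So we can introduce formal functions $\chi^\ev,\chi^\pm$ with $\e D_f\chi^\ev=\pi_f^\ev\chi^\ev$ and $\e D_f\chi^\pm=\varpi^\pm_f\chi^\pm$. Define $2\times2$ matrices~$U_f$ by
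\beq\label{defU}
\e D_f\,\Upsilon=U_f\Upsilon,\qquad \Upsilon=\begin{pmatrix}\chi^+&\chi^-\\ \e\p\chi^+&\e\p\chi^-\end{pmatrix}.
\eeq
We have $\varpi_e^+-\varpi_e^-=2p^\od+O(\e)$. So the coefficient of~$\e^k$ in~$U_f$ is a differential polynomial of degree~$k$ in~$v$, whose coefficients are meromorphic in $(v,\lambda)$ with poles only on $\lambda=u_i$.

\begin{lem}\label{regular}
The matrices $U_f$ have no pole on $\lambda=u_i$.
\end{lem}
\begin{prf}
By linearity we may take $h_f=h_A$, and we replace the subscript~$f$ by~$A$. Put $\mu=(\lambda-u_i(v^0))^{1/2}$ and
\[
d^{\alpha,k}=(-\p_\lambda)^k(\nabla p^\od)^\alpha\big|_{v^0},\qquad
\ell_{\alpha,k}=-\p_\lambda^{-k-1}\p_\alpha p^\od\big|_{v^0}.
\]
These are odd Laurent series in~$\mu$. Expanding at~$v^0$, we have $p^\od=p^\od|_{v^0}+\sum d^Ah_A$.

We also have $q_A^\od|_{v^0}=\ell_A$. Indeed, $q_A^\od$ is the only primitive that is odd in $(\lambda-u_i)^{1/2}$. Hence $(e+\p_\lambda)q^\od_{\alpha,k}=q^\od_{\alpha,k-1}$, with $q^\od_{\alpha,-1}=0$. On the other hand, $e(q^\od_{\alpha,k})=dp^\od(\nabla h_{\alpha,k})$ equals $\delta_{k,0}\,\p_\alpha p^\od$ at~$v^0$.

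It follows that on the topological solution $\varpi_A^\pm=\e\p_A\log\Psi^\pm$, where
\beq\label{vertex}
\Psi^\pm=\exp\Big(\pm\frac1\e\sum\ell_A\tilde t^A\Big)\frac{Z({\bf t}\pm\e d)}{Z({\bf t})},
\eeq
and $\tilde t^A$ are the dilaton-shifted times. Call a power series in ${\bf t},\e$ {\it regular} if its coefficients are power series in~$\mu^2$. We first prove that $U_A$ is regular on the topological solution.

Givental's formula~\cite{G1} reads $Z=\widehat RZ_0$ up to a constant factor. Here $R$ is taken at~$v^0$, and $Z_0$ is the product of $N$ Witten--Kontsevich tau-functions with parameters $\e/\sqrt{\eta_j}$. Put $R_s=\exp(s\log R)$ and $Z_s=\widehat R_sZ_0$. Then
\[
\p_sZ_s=\Big(\sum K^A_B\,\tilde t^B\p_A+\frac{\e^2}2\sum V^{AB}\p_A\p_B\Big)Z_s
\]
with constant $K$ and~$V$. Replace $R$ by~$R_s$ in~\eqref{Rperiod} at~$v^0$, and define $d,\ell,\Psi^\pm,U_A$ accordingly. All coefficients lie in $\CC[s]((\mu))$. The sums below converge coefficientwise in the $\mu$-adic topology. This is because $\ell_{\alpha,k}=O(\mu^{2k+1})$, and because an $n$-point correlator of genus~$g$ vanishes when its total descendant level exceeds $3g-3+n$.

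The operator $\e^{-1}\sum\ell_A\tilde t^A+\e\sum d^A\p_A$ is the quantization of $-\sum_{n\in\mathbb Z}(-z)^n\p_\lambda^n\nabla p^\od$. By~\eqref{Rperiod}, this series is $R_s(z)$ times its value at $s=0$ (cf.~\cite{G2}). Equivalently, $\p_s\ell=\ell K$ and $\p_sd=V\ell-Kd$. Substituting into~\eqref{vertex}, we obtain
\beq\label{evol}
(\p_s-\Xi)\Psi^\pm=\frac12\sum V^{AB}\big(\e^2\p_A\p_B-\ell_A\ell_B\big)\Psi^\pm,
\eeq
where
\[
\Xi=\sum\Xi^A\p_A,\qquad \Xi^A=\sum_B\big(K_B^A\tilde t^B+\e^2V^{AB}\p_B\log Z_s\big).
\]
The series $\Xi^A$ and $\ell_A\ell_B$ are regular.

At $s=0$, formula~\eqref{vertex} is Sato's formula for the two wave functions of the $i$th Witten--Kontsevich factor \cite{Di, K}. They satisfy a Schr\"odinger equation with eigenvalue~$\mu^2$, and they evolve by differential operators independent of~$\mu$. So all $U_A$ are regular modulo~$s$.

Suppose that all $U_A$ are regular modulo~$s^n$. Let $\Upsilon$ be the matrix~\eqref{defU} formed from~$\Psi^\pm$. We have $[\p_s-\Xi,\p_A]=\sum_B(\p_A\Xi^B)\p_B$. Together with~\eqref{evol}, this gives $(\p_s-\Xi)\Upsilon=C\Upsilon$, where $C$ is regular modulo~$s^n$. Compatibility with $\e\p_A\Upsilon=U_A\Upsilon$ yields
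\[
\p_sU_A=\Xi(U_A)+\e\p_AC+[C,U_A]+\sum_B(\p_A\Xi^B)U_B.
\]
Hence $U_A$ is regular modulo~$s^{n+1}$. Each coefficient is a polynomial in~$s$, so $U_A$ is regular at $s=1$.

Now write $U_A=\sum\e^kU_{A,k}$, and suppose that the $U_{A,j}$ with $j<k$ have no pole. Then $U_{A,k}$ is regular on the dispersionless topological solution. The jets $v-v^0,v_1-e,v_2,\dots$ of this solution are formal coordinates equivalent to~${\bf t}$. So each coefficient of the polynomial $U_{A,k}$ expands into a power series in $v-v^0$ and~$\mu^2$. A meromorphic germ with this property is holomorphic. The lemma is proved.
\end{prf}

\begin{prfn}{Theorem~\ref{main2}}
(i) By a {\it symbol} we mean a series $S=\sum\e^kS_k$, where $S_k$ is a differential polynomial of degree~$k$ in~$v$ with coefficients holomorphic in $(v,\xi)$ near the critical point. We regard $\xi$ as $\e\p$, so that symbols are composed by $S\star T=\sum\frac{\e^n}{n!}\p_\xi^nS\,\p^nT$. They act on exponentials by
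\beq\label{action}
S\,e^{\int r/\e}=S[r]\,e^{\int r/\e},\qquad S[r]=S_0(v,r)+\e\Big(S_1+\frac12\p_\xi^2S_0\,r_1\Big)\Big|_{\xi=r}+\cdots.
\eeq

Put $\psi^\pm=\chi^\ev\chi^\pm$. By Lemma~\ref{regular}, there are symbols $T$ and~$S_f$, depending holomorphically on~$\lambda$, such that
\[
T\psi^\pm=0,\qquad \e D_f\psi^\pm=S_f\psi^\pm.
\]
The leading term of~$T$ is $(\xi-p^+)(\xi-p^-)$, which is a unit times $\lambda(v,\xi)-\lambda$. Dividing order by order in~$\e$, we can write $S_f=\widehat B_f+Q_f\star T$ with $\widehat B_f$ independent of~$\lambda$. Then $\e D_f\psi^\pm=\widehat B_f\psi^\pm$, and the leading term of~$\widehat B_f$ is $B_f(v,\xi)$. A symbol that is independent of~$\lambda$ and annihilates~$\psi^+$ for all~$\lambda$ is zero. Hence
\beq\label{zc}
\e D_f\widehat B_g-\e D_g\widehat B_f=\widehat B_f\star\widehat B_g-\widehat B_g\star\widehat B_f.
\eeq

Next we adjust the first order term. We have
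\[
d\,\Omega^0(p^\od,p^\od)=\sum_j\frac{(\p_{u_j}p^\od)^2}{\eta_j}\,du_j=\frac{du_i}{2(\lambda-u_i)}+(\text{holomorphic}).
\]
So this primitive can be chosen as $-\frac12\log(\lambda-u_i)$ plus a holomorphic function. Then
\[
\phi:=\Omega^0(p^\od,p^\od)-\log\p_\lambda p
\]
is a holomorphic function of $(v,r)$ at the critical point, where $r=p$. Replace $\psi^\pm$ by $G\psi^\pm$, where $G$ is the symbol $e^{-\phi(v,\xi)/2}$. Accordingly, replace $\widehat B_f$ by $(\e D_fG+G\star\widehat B_f)\star G^{-1}$. This preserves~\eqref{zc}.

Equation~\eqref{zc} is the compatibility condition for the linear equations $\e D_f\Psi=\widehat B_f\Psi$. Therefore, with $r=\e\p\log\Psi$, the flows
\beq\label{extension}
\X_f(v)=D_f(v),\qquad \X_f(r)=\p\big(\widehat B_f[r]\big)
\eeq
commute. They form an extension of the Dubrovin--Zhang hierarchy.

Let us compute its first order term, writing $p=p^+$ and $q_f=q_f^+$. Before the last replacement, the coefficient of~$\e$ in $\e D_f\log\psi^+$ was $\frac12X_{\nabla h_f}\Omega^0(p^\od,p^\od)$. After it we have
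\[
\e D_f\log\psi^+=q_f+\frac\e2X_{\nabla h_f}(\log\p_\lambda p)+O(\e^2).
\]
Differentiating $X_{\nabla h_f}(p)=\p q_f$ in~$\lambda$, we get
\[
X_{\nabla h_f}(\log\p_\lambda p)=\p\big(\p_rB_f(v,p)\big)+\p_rB_f(v,p)\,\p\log\p_\lambda p.
\]
Now compare the terms of order~$\e$ in $\widehat B_f[\e\p\log\psi^+]=\e D_f\log\psi^+$, using~\eqref{action}. We find
\[
\widehat B_f[r]=B_f+\frac\e2\,\p(\p_rB_f)+O(\e^2).
\]
Since $\p_rB_f=d\lambda(f)$, this is the Burgers term. Doing this for each~$i$ proves~(i).

(ii) Restrict the given extension and the extension~\eqref{extension} to small neighborhoods of the $N$ critical points, lying over a common neighborhood of~$v^0$. Both are triangular and viscous, and they have the same first order term. By Theorem~\ref{main1}, they are related by a triangular Miura transformation.

At each order, the closed part of this transformation is given by formula~\eqref{defP} for~$M$. That vector field is defined on all of~$M$, with a power of $\det(v_1\circ)$ as denominator. It has no pole near~$v^0$, so it has no pole on~$M$. The theorem is proved.
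\end{prfn}

\section{Conclusions}

Neither the ramification nor the viscosity can be omitted from Theorem~\ref{main1}. On a small domain without critical points, take $\psi$ with
\[
\e X_{\nabla h_f}\log\psi=q_f+\frac\e2X_{\nabla h_f}\log\p_\lambda p,
\]
and take $T=\xi-\e\p\log\psi$ in the last proof. This gives an extension with the Burgers term of the {\it undeformed} closed hierarchy, so the closed dispersion is not determined there. For $F^o=vr+r^3/6$, both the undeformed hierarchy and the extended $2$-spin hierarchy of Buryak and Rossi~\cite{BR} have zero first order term. They are not equivalent, since the latter contains the KdV hierarchy.

Theorem~\ref{main1} uses neither the metric nor the Euler vector field of~$M$. Existence has been proved here only under the conditions~\eqref{LG} and near the critical points. It would be interesting to know whether every fully ramified solution of the open WDVV equations admits a deformation with the Burgers term. By Theorem~\ref{main1}, each such solution would then single out a deformation of the closed hierarchy in all genera.

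\end{document}
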